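\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,boxed]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Dec}{Dec}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ic}{\mathcal{I}}
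\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Sha}{\mathrm{III}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fJ}{\mathfrak{J}}

\title{Efficient computation of central values and Tate--Shafarevich orders of CM elliptic curves using elliptic units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(E/\Q\) be an elliptic curve with complex multiplication, given by an equation of \(n\) bits. We show that \(L(E,1)/\Omega_E\) may be recovered from \(S\)-unit groups of number fields of degree \(O(n)\), without summing the \(L\)-series. Under the generalised Riemann hypothesis, it follows that this rational number is computed exactly by quantum circuits of size polynomial in \(n\). So is the order of the Tate--Shafarevich group when \(L(E,1)\neq 0\). The circuits use a table of cyclotomic units which depends only on \(n\). Without the table, our algorithm runs in time \(\exp(O(\sqrt{n\log n}))\), and in polynomial time under a hypothesis on the index of cyclotomic units. To our knowledge, all earlier algorithms take time exponential in \(n\).
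\end{abstract}

\section{Introduction}

The \emph{central value problem} asks, given an elliptic curve \(E/\Q\) with real period \(\Omega_E\), for the exact value of the rational number
\[
A(E)=|E(\Q)_{\mathrm{tors}}|^2\,\frac{L(E,1)}{\Omega_E}.
\]
When \(A(E)\neq 0\), the conjecture of Birch and Swinnerton-Dyer predicts that
\begin{equation}\label{eq:BSD}
A(E)=|\Sha(E/\Q)|\prod_{\ell}c_\ell ,
\end{equation}
where the \(c_\ell\) are the Tamagawa numbers. For curves with complex multiplication (CM), this is a theorem of Burungale and Flach \cite{BF}, which completes work of Coates and Wiles \cite{CW} and Rubin \cite{Rubin91}. For such curves, the central value problem therefore contains the computation of the order of the Tate--Shafarevich group in analytic rank zero.

The CM case is the one in which the problem was first studied \cite{BSD}. It includes the curves \(x^3+y^3=d\), and the congruent number curves \(y^2=x^3-d^2x\), whose central values are governed by Tunnell's modular forms of weight \(3/2\) \cite{Tunnell}.

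Rodriguez Villegas \cite{RV} asks how fast a central value can be computed, and contrasts this question with the computation of class numbers. Ideal classes have short representatives and an efficient group law, and as a result class numbers may be computed in quantum polynomial time under the generalised Riemann hypothesis (GRH) \cite{Hallgren,BS}. No such description of \(\Sha(E/\Q)\) is available. The known methods for computing its order go through \(L(E,1)\), and their cost is a power of the conductor \(N\) of \(E\).

A natural attempt is to work modulo small primes \(p\), as in Schoof's algorithm \cite{Schoof}. A \(p\)-descent only tells whether \(p\) divides \(|\Sha(E/\Q)|\), which is not enough. For a CM curve, the residue of \(A(E)\) modulo \(p\) may be read from an elliptic unit in a field of degree \(2(p-1)\), as Coates and Wiles showed. However, this unit is defined as a product of roughly \(N\) values of a theta function. Our approach is to identify it without evaluating the product.

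\subsection{Our contributions}

In Section~\ref{sec:Stark}, we normalise the elliptic unit to an element \(\varepsilon\) of a module of rank one over \(R=\Z[\zeta_{p-1}]\). We deduce from the main conjecture of Iwasawa theory that a group of \(S\)-units determines \(\varepsilon\) up to a unit of \(R\) (Theorem~\ref{thm:index}). We also express \(L(E,1)/\Omega_E\) modulo \(p\) in terms of \(\varepsilon\) (Proposition~\ref{prop:congruence}).

In Section~\ref{sec:algorithm}, we find the missing unit of \(R\). Under GRH, short Euler products give its complex conjugates to a few digits. What remains is a decoding problem in the log-unit lattice of \(R\), and this lattice does not depend on the curve. The outcome is Theorem~\ref{thm:main}: under GRH, for a CM curve given by \(n\) bits, \(A(E)\) is computed
\begin{itemize}
\item by quantum circuits of size polynomial in \(n\);
\item by a uniform quantum algorithm in time \(\exp(O(\sqrt{n\log n}))\);
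\item by a uniform quantum algorithm in polynomial time, if the index of the cyclotomic units in \(\Z[\zeta_{p-1}]^\times\) has small exponent for enough primes \(p\).
\end{itemize}
We do not obtain a uniform polynomial algorithm from GRH alone. We do not treat curves without CM, and we do not compute \(|\Sha(E/\Q)|\) when \(L(E,1)=0\).

\subsection{Related works}

The standard series for \(L(E,1)\) requires \(N^{1/2+o(1)}\) terms \cite{RV}. For the twists of a fixed curve by a discriminant \(D\), this is \(|D|^{1+o(1)}\). Vishe \cite{Vishe} lowers the cost to \(|D|^{5/6+o(1)}\) for smooth \(D\). Formulas of Waldspurger type reduce the problem to counting representations of \(|D|\) by ternary forms \cite{Tunnell,RV}. In Tunnell's case, fixing one variable and factoring gives the cost \(|D|^{1/2+o(1)}\). All of these bounds are exponential in the size of the input.

Several ingredients of our method are borrowed. The congruence between elliptic units and central values is due to Coates and Wiles \cite{CW}. Our index formula is an instance of the Tamagawa number conjecture at \(s=0\), for which see \cite{BH}. We need it at every prime, including \(2\). We obtain it from results of Rubin \cite{Rubin91} and of Johnson-Leung and Kings \cite{JLK}, by a descent of the kind used in \cite{BF}.

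Combining algebraic information with a truncated Euler product is standard in class group algorithms \cite{BW}. Buhler and Koblitz \cite{BK} recover Jacobi sums from the ideals they generate. Recovering a particular generator of a cyclotomic ideal by decoding the log-unit lattice comes from cryptanalysis \cite{CDPR,CDW}. The quantum subroutines are those of \cite{Shor,EHKS,BS,vDS}. Tal \cite{Tal} recently applied the algorithms of \cite{BS} to modular factorials.

\section{Preliminaries}

\subsection{Algorithmic preliminaries}

\subsubsection{Computational model}

By GRH we mean the Riemann hypothesis for the Hecke \(L\)-functions of all number fields. Quantum algorithms have bounded error, and subroutines are repeated until their total failure probability is small. By Shor's algorithm \cite{Shor}, we may factor integers and ideals. We may therefore compute maximal orders, minimal models, conductors and Tamagawa numbers in polynomial time.

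Large elements of a number field are represented as \emph{power products} \(\prod_i x_i^{k_i}\), with the \(x_i\) given explicitly and the \(k_i\) written in binary. Valuations, complex logarithms and other homomorphisms are evaluated on a power product one factor at a time.

\subsubsection{Class groups, \(S\)-units and principal ideals}

\begin{fact}[\cite{EHKS,BS}]\label{fact:BS}
There are polynomial-time quantum algorithms which, for a number field of arbitrary degree, compute generators of the group of \(S\)-units for a finite set of primes \(S\), and a generator of a given principal ideal. The outputs are power products.
\end{fact}

\begin{fact}[\cite{Ge}]\label{fact:Ge}
A basis of the multiplicative relations among given nonzero elements of a number field may be computed in deterministic polynomial time.
\end{fact}

We apply Fact~\ref{fact:Ge} to the factors of our power products and to their conjugates. Linear algebra over \(\Z\) then gives a basis of the \(S\)-units modulo torsion. It also gives the matrices of any given automorphisms of the field which preserve \(S\).

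\begin{fact}[{\cite[Theorem 4]{Bach}}]\label{fact:Bach}
Assume GRH. Let \(F\) be a number field of discriminant \(\Delta_F\) and let \(\mathfrak m\) be a nonzero ideal. Then \(\Cl(F)\) is generated by primes of degree one which do not divide \(\mathfrak m\) and have norm \(O(\log^2(\Delta_F^2\,\Nm\mathfrak m))\).
\end{fact}

\subsubsection{Gauss sums and Euler products}

\begin{fact}[\cite{vDS}]\label{fact:Gauss}
The argument of a Gauss sum over \(\F_q\) may be approximated within \(1/k\) in quantum time polynomial in \(k\) and \(\log q\).
\end{fact}

The next estimate follows by partial summation from the prime number theorem under GRH \cite[Theorem 5.15]{IK}.

\begin{fact}\label{fact:Euler}
Assume GRH. Let \(\chi\) be a nontrivial primitive character of finite order of an imaginary quadratic field \(K\), with conductor \(\fg\). Put \(Q=|d_K|\Nm\fg\). For \(X\geq 2\),
\[
\log L(1,\chi)=-\sum_{\Nm v\leq X}\log\Bigl(1-\frac{\chi(v)}{\Nm v}\Bigr)+O\bigl(X^{-1/2}\log^2(QX)\bigr).
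\]
\end{fact}

\subsection{Complex multiplication and elliptic units}\label{sec:CM}

References for this subsection are \cite[\S\S5 and 7]{Rubin99} and \cite[Chapter II]{deShalit}.

Let \(E/\Q\) have CM by the maximal order \(\Oc_K\) of \(K\subset\C\). Then \(K\) is one of the nine imaginary quadratic fields of class number one. We fix a minimal equation for \(E\). Its period lattice has the form \(\Lc=\Omega\Oc_K\), and we identify \(E(\C)\) with \(\C/\Lc\). The parameter \(t=-x/y\) satisfies \(t=z+O(z^2)\).

Let \(\psi\) be the Hecke character of \(E\), and let \(\ff=(f)\) be its conductor. We have \(N=|d_K|\Nm\ff\) and \(L(E,s)=L(\psi,s)=L(\overline\psi,s)\). There is a primitive character \(\kappa\colon(\Oc_K/\ff)^\times\to\Oc_K^\times\) such that \(\psi((\alpha))=\kappa(\alpha)\alpha\). For \(\fb\) prime to \(\ff\), the Artin symbol \(\sigma_\fb\) acts by \(\psi(\fb)\) on torsion points of order prime to \(\fb\).

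\begin{definition}
A prime \(p\) is \emph{admissible} if \(p\geq19\), \(p\nmid N\), \(p\) splits in \(K\), and \(p-1\) is not a power of \(2\).
\end{definition}

Fix an admissible \(p\) and a prime \(\fp\) of \(K\) above it. We set
\[
m=p-1,\qquad \pi=\psi(\fp),\qquad \fg=\ff\fp,\qquad P=\Omega/\pi\in E(\C),\qquad F=K(P)\subset\C.
\]
The group \(G=\Gal(F/K)\) acts on \(P\) through an isomorphism \(\rho\colon G\to\F_p^\times\), and \(\rho(\sigma_\fb)=\psi(\fb)\bmod\fp\). Since \(\Oc_K^\times\) embeds in \(\F_p^\times\), the conductor of \(\rho\) is \(\fg\). The prime \(\fp\) is totally ramified in \(F\), and \(t(P)\) is a uniformiser above it.

Let \(\theta(z;\Lc)\) be the fundamental theta function of \cite[II.2]{deShalit}, which is a twelfth power of a Siegel function. It satisfies \(\theta(cz;c\Lc)=\theta(z;\Lc)\) for \(c\in\C^\times\). For an ideal \(\fa\neq(1)\) prime to \(6\fg\), put
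\[
\Theta_\fa(z)=\frac{\theta(z;\Lc)^{\Nm\fa}}{\theta(z;\fa^{-1}\Lc)},\qquad
\Phi_\fa(z)=\prod_{\fb}\Theta_\fa\bigl(z+\psi(\fb)\Omega/f\bigr),
\]
where \(\fb\) runs over representatives of the ray classes modulo \(\ff\). Both are rational functions on \(E\) defined over \(K\).

\begin{fact}\label{fact:units}
The following statements hold.
\begin{enumerate}
\item The element \(\eta_\fa=\Phi_\fa(P)\) is a unit of \(F\). It is the norm to \(F\) of the element \(\Theta_\fa(\Omega/f+\Omega/\pi)\) of the ray class field modulo \(\fg\).
\item The expansion of \(\Phi_\fa\) at the origin lies in \(\Oc_{K,\fp}[[t]]^\times\), and
\[
\frac{\Phi_\fa(t)}{\Phi_\fa(0)}=1+12f\,\bigl(\Nm\fa-\psi(\fa)\bigr)\frac{L(E,1)}{\Omega}\,t+O(t^2).
\]
\item (Kronecker's limit formula.) Let \(\fb\) be an integral ideal prime to \(\fg\), and let \(\zeta(s,\fb)\) be the zeta function of its ray class modulo \(\fg\). With the usual absolute value on \(\C\),
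\[
\log|\theta(1;\fg\fb^{-1})|^2=-12\,\zeta'(0,\fb).
\]
\end{enumerate}
\end{fact}

\section{The Stark element of a division field}\label{sec:Stark}

In this section, we show that the central value modulo \(\fp\) is carried by one element of a module of units, and we determine the submodule that this element generates. We keep the notation of Section~\ref{sec:CM}. GRH is not used here.

Let \(R=\Z[\zeta_m]\subset\C\) and let \(\fq\) be a prime of \(R\) above \(p\), so that \(R/\fq=\F_p\). Let \(\chi\colon G\to R^\times\) be the character with
\[
\chi\equiv\rho^{-1}\pmod{\fq}.
\]
It is faithful and has conductor \(\fg\).

For a finite set \(\Sigma\) of primes of \(K\), let \(U_\Sigma\) be the group of \(\Sigma\)-units of \(F\) modulo roots of unity. We set
\[
M_\Sigma=\{x\in R\otimes_\Z U_\Sigma : \sigma x=\overline\chi(\sigma)x\text{ for all }\sigma\in G\},\qquad M=M_\emptyset .
\]
By Dirichlet's unit theorem, \(M\) is a torsion-free \(R\)-module of rank one. A unit \(u\) of \(F\) defines an element \(u_\chi=\sum_{\sigma}\chi(\sigma)\otimes\sigma u\) of \(M\). For \(\gamma\in\Gal(\Q(\zeta_m)/\Q)\), we define \(\reg_\gamma\colon M\to\C\) by \(r\otimes u\mapsto\gamma(r)\log|u|^2\), and we write \(\chi^\gamma=\gamma\circ\chi\).

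\begin{lemma}\label{lem:Stark}
There is a unique \(\varepsilon\in\Q\otimes M\) such that \(\reg_\gamma(\varepsilon)=L'(0,\chi^\gamma)\) for all \(\gamma\). With \(\fc=(\pi+f)\), it satisfies
\begin{equation}\label{eq:etaeps}
(\eta_\fa)_\chi=-12\,\overline\chi(\fc)\bigl(\Nm\fa-\overline\chi(\fa)\bigr)\,\varepsilon .
\end{equation}
\end{lemma}

\begin{proof}
Put \(z_0=\Omega/f+\Omega/\pi=\Omega(\pi+f)/(f\pi)\). The conjugate of \(\Theta_\fa(z_0)\) by \(\sigma_\fb\) is \(\Theta_\fa(\psi(\fb)z_0)\). By the homogeneity of \(\theta\) and Fact~\ref{fact:units}(3),
\[
\log|\Theta_\fa(\psi(\fb)z_0)|^2=-12\bigl(\Nm\fa\cdot\zeta'(0,\fb\fc)-\zeta'(0,\fa\fb\fc)\bigr).
\]
We multiply by \(\chi^\gamma(\fb)\) and sum over the ray classes modulo \(\fg\). By Fact~\ref{fact:units}(1), this gives
\[
\reg_\gamma((\eta_\fa)_\chi)=-12\,\gamma\bigl(\overline\chi(\fc)(\Nm\fa-\overline\chi(\fa))\bigr)L'(0,\chi^\gamma).
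\]
Hence the element defined by \eqref{eq:etaeps} has the required regulators. It is unique because \(\Q\otimes M\) is a line over \(\Q(\zeta_m)\) and \(L'(0,\chi)\neq0\).
\end{proof}

We call \(\varepsilon\) the \emph{Stark element}.

\subsection{An index formula}

Let \(\Sigma\) be a finite set of primes of \(K\) which are prime to \(6m\fg\) and split completely in \(F\). Assume that the primes of \(F\) above \(\Sigma\) generate \(\Cl(F)\). We choose one prime of \(F\) above each \(v\in\Sigma\). The valuations at these primes define a map
\[
\val\colon M_\Sigma\longrightarrow R^\Sigma .
\]
Its kernel is \(M\), and its cokernel is finite because \(\Cl(F)\) is finite.

For a prime \(v\) of \(K\), let \(\tau_v\) be a generator of its decomposition group \(D_v\subset G\). We write \(\Fitt\) for the order ideal of a finite module, and we define the integral ideal
\begin{equation}\label{eq:J}
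\fJ=\Fitt_R(\coker\val)\prod_{v\mid\ff}\bigl(1-\chi(\tau_v)\bigr).
\end{equation}
Our goal is to prove that \(R\varepsilon=\fJ M\). We first record two consequences of admissibility.

\begin{lemma}\label{lem:admissible}
\begin{enumerate}
\item The group \(\mu_F\) of roots of unity of \(F\) equals \(\Oc_K^\times\). If \(G\) acts on \(R\) through \(\chi\), then \(H^i(G,R\otimes\mu_F)=0\) for all \(i\).
\item If \(v\) divides \(6m\fg\), then \(\chi(\tau_v)\neq1\).
\end{enumerate}
\end{lemma}

\begin{proof}
A root of unity of order prime to \(p\) generates an extension of \(K\) which is unramified at \(\fp\). If it lies in \(F\), it therefore lies in \(K\). We also have \(\zeta_p\notin F\), since \(F/K\) is unramified at \(\overline\fp\). So \(\mu_F=\Oc_K^\times\), and a generator of \(G\) acts on \(R\otimes\mu_F\) by a primitive \(m\)-th root of unity \(\zeta\). As \(m\) is not a prime power, \(1-\zeta\) is a unit of \(R\). This proves (1).

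If \(v\mid\fg\), then \(\chi\) is ramified at \(v\) and (2) is clear. Otherwise \(v\) lies above a prime \(\ell\mid 6m\), so that \(\ell\leq m/2\), and we must show that \(\psi(v)\not\equiv1\pmod\fp\). If \(\Nm v=\ell\), then
\[
0<\Nm(\psi(v)-1)\leq(\sqrt{m/2}+1)^2<p .
\]
If \(\ell\) is inert, then \(\psi(v)=-\ell\) and \(\ell+1<p\).
\end{proof}

We now state the two results on which the index formula rests. Let \(\lambda\) be a prime of \(R\) above a rational prime \(\ell\), and let \(O\) be the completion of \(R\) at \(\lambda\).

\begin{fact}[{\cite[Theorem 3.3]{Rubin91}}]\label{fact:Gras}
If \(\ell\nmid6m\), then \(\varepsilon\in O\otimes_RM\). The \(O\)-module \((O\otimes_RM)/O\varepsilon\) has the same length as the \(\overline\chi\)-eigenspace of \(O\otimes\Cl(F)\).
\end{fact}

Rubin states this for the quotient of the units by the elliptic units. Since \(\ell\nmid|\mu_F|\), the \(\overline\chi\)-eigenspace of the elliptic units is \(O\varepsilon\); see \cite[Lemma 3.1 and the last remark of \S4]{OV}.

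For any \(\ell\), let \(T=O(1)\otimes\chi\) and let \(S\) be the set of primes of \(K\) dividing \(\ell\fg\). Let \(\Gamma\) be the Galois group of the \(\Z_\ell^2\)-extension of \(K\), and put
\[
\Ic=O[[\Gamma]],\qquad C=R\Gamma(\Oc_{K,S},T\otimes_O\Ic).
\]
The complex \(C\) is perfect. The values of Kato's twelfth root of \(\Theta_\fa^{-1}\) form a norm-compatible system. Twisting it by \(\chi\) gives a class \(z_\fa\in H^1(C)\). We put \(z=(\Nm\fa-\sigma_\fa)^{-1}z_\fa\).

\begin{fact}[{\cite[\S5]{JLK}, see also \cite[\S4.2]{BF}}]\label{fact:MC}
Let \(\ell\) be any prime. Over the fraction field of \(\Ic\), the cohomology of \(C\) is a line in degree one. The element \(z\) of this line is a basis of \(\Det_\Ic^{-1}C\).
\end{fact}

In \cite{JLK}, cohomology is taken on \(\Oc_K[1/\ell]\) with coefficients in the direct image sheaf. The two complexes differ by the terms \(R\Gamma(k(v),H^1(I_v,T\otimes\Ic))\), where \(v\mid\fg\), \(v\nmid\ell\), and \(I_v\) is the inertia group. Each term is represented by an endomorphism of a torsion \(\Ic\)-module, so it has trivial divisor. The two formulations are thus equivalent.

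The augmentation \(\Ic\to O\) sends \(\Nm\fa-\sigma_\fa\) to a nonzero element, so \(z\) has a specialisation \(z_0\in\Q\otimes H^1(\Oc_{K,S},T)\). We view \(z_0\) in the units of \(F\) by restriction and Kummer theory. The norm relations of elliptic units \cite[\S3]{JLK} and \eqref{eq:etaeps} give
\begin{equation}\label{eq:z0}
Oz_0=O\prod_{v\mid\ell,\ v\nmid\fg}\bigl(1-\chi(\tau_v)\bigr)\,\varepsilon .
\end{equation}

\begin{lemma}\label{lem:cohomology}
Assume that \(\ell\mid6m\). Then \(H^1(\Oc_{K,S},T)=O\otimes_RM\). The module \(H^2(\Oc_{K,S},T)\) is finite, with order ideal
\[
\Fitt_R(\coker\val)\prod_{v\in S,\ v\neq\fp}\bigl(1-\chi(\tau_v)\bigr)\,O .
\]
\end{lemma}

\begin{proof}
Put \(S'=S\cup\Sigma\), and write \(O(\chi)\) for \(O\) with \(G\) acting through \(\chi\). Since \(H^0(F,T)=0\), restriction and Kummer theory give
\[
H^1(\Oc_{K,S'},T)=\bigl(O(\chi)\otimes\Oc_{F,S'}^\times\bigr)^G .
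\]
The valuation of an invariant element at a prime above \(v\in S\) is fixed under multiplication by \(\chi(\tau_v)\). It therefore vanishes, by Lemma~\ref{lem:admissible}(2). By Lemma~\ref{lem:admissible}(1), we may also divide by \(\mu_F\) without changing the invariants. Hence \(H^1(\Oc_{K,S'},T)=O\otimes_RM_\Sigma\).

The ring \(\Oc_{F,S'}\) has trivial class group. So the local invariants identify \(H^2(\Oc_{F,S'},\Z_\ell(1))\) with \(\Z_\ell\otimes Y\), where \(Y\) is the kernel of the sum map \(\bigoplus_{v\in S'}\Z[G/D_v]\to\Z\). Since \(D_\fp=G\), forgetting the coordinate at \(\fp\) gives
\[
Y\simeq\bigoplus_{v\in S',\ v\neq\fp}\Z[G/D_v].
\]
As \(K\) is totally imaginary, \(\Oc_{K,S'}\) has \(\ell\)-cohomological dimension two. Corestriction thus identifies \(H^2(\Oc_{K,S'},T)\) with the \(G\)-coinvariants of \(O(\chi)\otimes Y\). That is,
\[
H^2(\Oc_{K,S'},T)\simeq O^\Sigma\oplus Z,\qquad Z=\bigoplus_{v\in S,\ v\neq\fp}O/(1-\chi(\tau_v)).
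\]
The module \(Z\) is finite by Lemma~\ref{lem:admissible}(2).

The primes of \(\Sigma\) split completely in \(F\) and do not divide \(\ell\). The localisation sequence from \(S\) to \(S'\) therefore reads
\[
0\to H^1(\Oc_{K,S},T)\to O\otimes_RM_\Sigma\xrightarrow{\ \val\ }O^\Sigma\to H^2(\Oc_{K,S},T)\to O^\Sigma\oplus Z\to O^\Sigma .
\]
The last map is given by the local invariants at \(\Sigma\), so it is the projection. We obtain \(H^1(\Oc_{K,S},T)=O\otimes_RM\), and \(H^2(\Oc_{K,S},T)\) is an extension of \(Z\) by \(O\otimes_R\coker\val\).
\end{proof}

\begin{theorem}\label{thm:index}
We have \(R\varepsilon=\fJ M\). In particular, \(\varepsilon\in M\).
\end{theorem}

\begin{proof}
We check the equality at each prime \(\lambda\) of \(R\).

Suppose that \(\ell\nmid6m\). The factors \(1-\chi(\tau_v)\) in \eqref{eq:J} are then units of \(O\). Taking \(\overline\chi\)-eigenspaces is exact on \(O[G]\)-modules. Applying it to
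\[
U_\Sigma\to\bigoplus_{v\in\Sigma}\Z[G]\to\Cl(F)\to0
\]
identifies \(O\otimes_R\coker\val\) with the \(\overline\chi\)-eigenspace of \(O\otimes\Cl(F)\). We conclude by Fact~\ref{fact:Gras}.

Suppose now that \(\ell\mid6m\), and let \(\fj\) be the kernel of the augmentation \(\Ic\to O\). We have \(C\otimes^{\mathbb L}_\Ic O=R\Gamma(\Oc_{K,S},T)\). By Lemma~\ref{lem:cohomology}, the cohomology of this complex over \(O[1/\ell]\) is a line in degree one. Since \(C\) is perfect and \(O[1/\ell]\) is the residue field of \(\Ic_\fj\), it follows that \(C_\fj\simeq\Ic_\fj[-1]\).

The inclusion \(\Det^{-1}_\Ic C\subset H^1(C)_\fj\) therefore reduces modulo \(\fj\) to the inclusion
\[
\Det_O^{-1}R\Gamma(\Oc_{K,S},T)\subset\Q\otimes H^1(\Oc_{K,S},T).
\]
The element \(z\) lies in \(H^1(C)_\fj\), because \(\Nm\fa-\sigma_\fa\) is a unit of \(\Ic_\fj\). By Fact~\ref{fact:MC}, its reduction \(z_0\) is a basis of the determinant on the left. Since \(H^1(\Oc_{K,S},T)\) is torsion-free, this means that
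\[
Oz_0=\Fitt_O\bigl(H^2(\Oc_{K,S},T)\bigr)\cdot H^1(\Oc_{K,S},T).
\]
We substitute \eqref{eq:z0} and Lemma~\ref{lem:cohomology}. The factors at the primes \(v\mid\ell\) with \(v\nmid\fg\) appear on both sides, and they are nonzero by Lemma~\ref{lem:admissible}(2). Cancelling them gives \(O\varepsilon=\fJ\,(O\otimes_RM)\).
\end{proof}

\subsection{A congruence for the central value}

The completion of \(F\) above \(\fp\) is a totally ramified extension of \(\Q_p\) with uniformiser \(\varpi=t(P)\). Every \(x\in F^\times\) may be written
\[
x=\varpi^kx_0\bigl(1+\delta(x)\varpi+O(\varpi^2)\bigr),\qquad k\in\Z,\quad x_0\in\Z_p^\times .
\]
This defines a homomorphism \(\delta\colon F^\times\to\F_p\) which vanishes on \(\mu_F=\Oc_K^\times\). Using \(R\to R/\fq=\F_p\), we extend it to an \(R\)-linear map \(\delta\colon M\to\F_p\).

\begin{prop}\label{prop:congruence}
The number \(L(E,1)/\Omega\in K\) is integral at \(\fp\), and its residue modulo \(\fp\) is \(\delta(\varepsilon)\).
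\end{prop}

\begin{proof}
Take \(\fa=(\alpha)\) with \(\alpha\equiv1\pmod{6\fg}\) and \(\alpha\equiv-1\pmod{\overline\fp}\). Then \(\psi(\fa)=\alpha\), and
\[
\Nm\fa-\psi(\fa)=\alpha(\overline\alpha-1)\equiv-2\pmod\fp .
\]
By Fact~\ref{fact:units}(2), the number \(L(E,1)/\Omega\) is integral at \(\fp\), and \(\delta(\eta_\fa)\equiv-24f\,L(E,1)/\Omega\).

We have \(\sigma\varpi\equiv\rho(\sigma)\varpi\pmod{\varpi^2}\), so \(\delta(\sigma u)=\rho(\sigma)\delta(u)\) for every unit \(u\). Since \(\chi\equiv\rho^{-1}\), it follows that
\[
\delta((\eta_\fa)_\chi)=m\,\delta(\eta_\fa)\equiv24f\,L(E,1)/\Omega .
\]

On the other hand, \(\psi(\fp)=\pi\) means that \(\kappa(\pi)=1\). Hence \(\psi(\fc)=\pi+f\), and \(\overline\chi(\fc)\equiv f\). We also have \(\Nm\fa-\overline\chi(\fa)\equiv-2\). By Theorem~\ref{thm:index}, we may apply \(\delta\) to \eqref{eq:etaeps}, which gives \(\delta((\eta_\fa)_\chi)\equiv24f\,\delta(\varepsilon)\). The result follows because \(24f\) is prime to \(\fp\).
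\end{proof}

\section{Computing the central value}\label{sec:algorithm}

Theorem~\ref{thm:index} determines \(\varepsilon\) up to a unit of \(R\), and Lemma~\ref{lem:Stark} will give approximations to the conjugates of that unit. We first study how a unit is recovered from such approximations. We then give the algorithm modulo \(\fp\) and deduce the main theorem.

\subsection{Decoding the log-unit lattice}

For \(u\in R^\times\), let \(\Log u=(\log|\gamma u|)_\gamma\in\mathbb R^{\varphi(m)}\). These vectors form a lattice \(\Lambda_m\) of rank \(s=\varphi(m)/2-1\). The kernel of \(\Log\) is the group of \(m\)-th roots of unity.

Every nonzero vector of \(\Lambda_m\) has length at least \(1/4\). Indeed, if \(\|\Log u\|<1/4\), then all conjugates of the algebraic integer \(u\overline u-1\) have absolute value at most \(e^{1/2}-1<1\). Hence \(u\overline u=1\) and \(\Log u=0\).

\begin{definition}
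Let \(B>8\). The problem \(\Dec(m,B)\) is the following: given a rational vector within distance \(1/B\) of \(\Lambda_m\), find a unit \(u\), as a power product, such that \(\Log u\) is the closest lattice vector.
\end{definition}

The \emph{cyclotomic units} are the units of \(R\) in the group generated by \(\zeta_m\) and the nonzero elements \(1-\zeta_m^a\). They have finite index in \(R^\times\). We let \(e(m)\) be the exponent of the quotient.

\begin{prop}\label{prop:decoding}
\begin{enumerate}
\item For each \(m\), there is a string of length \(m^{O(1)}\) given which \(\Dec(m,9m)\) is solved in deterministic polynomial time.
\item For some \(B=\exp(O(\sqrt{m\log m}))\), the problem \(\Dec(m,B)\) is solved in quantum time polynomial in \(B\) and the input size.
\item The integer \(e(m)\) is computable in quantum polynomial time. For some \(B=e(m)\,m^{O(1)}\), the problem \(\Dec(m,B)\) is solved in quantum polynomial time.
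\end{enumerate}
\end{prop}

\begin{proof}
By Facts~\ref{fact:BS} and \ref{fact:Ge}, we may compute a basis \(u_1,\dots,u_s\) of \(R^\times\) modulo torsion, of size \(m^{O(1)}\). Suppose that we know \(s\) linear forms \(w_i\) which are independent on \(\Lambda_m\), take integer values on it, and have norm less than \(B/2\). Rounding their values at the target gives the integers \(w_i(\Log u)\). Solving a linear system then gives the exponents of \(u\) in the basis.

(1) By transference \cite{Banaszczyk} and the lower bound \(1/4\), the dual of \(\Lambda_m\) contains \(s\) independent vectors of length at most \(4s\). The string consists of the \(u_j\) and of the integers \(w_i(\Log u_j)\) for these vectors. It has polynomial length and determines the \(w_i\).

(2) We use Kannan's embedding \cite{Kannan}. Let \(x\) be the target, and consider the lattice generated by \(\Lambda_m\times\{0\}\) and \((x,1/B)\). It contains the vector \(v=(x-\Log u,1/B)\), of length at most \(\sqrt2/B\).

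Block reduction \cite{GN} with block size \(\beta\approx\sqrt{m\log m}\) takes time \(2^{O(\beta)}\), up to a polynomial factor. It returns a nonzero vector \(v'\) of length at most \(g\sqrt2/B\), where \(g=\beta^{O(m/\beta)}=\exp(O(\sqrt{m\log m}))\). The last coordinate of \(v'\) is \(k/B\) for an integer \(k\) with \(|k|\leq g\sqrt2\). So \(v'-kv\) is a vector of \(\Lambda_m\) of length less than \(4g/B\). For \(B=20g\) it is zero, and \(v'\) reveals \(v\) and hence \(u\).

All coefficient vectors that occur have polynomial bit size. It is therefore enough to use rational approximations of the \(\Log u_j\) with polynomially many digits.

(3) We compute \(e(m)\) by expressing the cyclotomic units in the basis \((u_j)\), using Fact~\ref{fact:Ge}.

Index the coordinates of \(\mathbb R^{\varphi(m)}\) by \((\Z/m\Z)^\times\). For a nontrivial even character \(\xi\) modulo \(m\), put \(\widehat x(\xi)=\sum_a\xi(a)x_a\), and let \(\xi_0\) be the associated primitive character. Let \(\zeta\neq1\) be a root of unity of order \(d\mid m\), say \(\zeta=e^{2\pi ib/d}\). By \cite[\S8.1]{Washington}, the sum \(\sum_a\xi(a)\log|1-\zeta^a|\) vanishes unless the conductor of \(\xi\) divides \(d\). In that case it equals
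\[
-2\,\frac{\varphi(m)}{\varphi(d)}\,\overline{\xi_0}(b)\prod_{q\mid d}\bigl(1-\xi_0(q)\bigr)\,L'(0,\xi_0).
\]
Thus, for a cyclotomic unit \(u\), the quotient \(\widehat{\Log u}(\xi)/L'(0,\xi_0)\) lies in \(\Z[\xi]\) and depends Galois-equivariantly on \(\xi\).

Let \(r\) be the order of \(\xi\) and let \(0\leq j<r\). The linear form
\[
w_{\xi,j}(x)=e(m)\sum_{\gamma\in\Gal(\Q(\zeta_r)/\Q)}\gamma(\zeta_r^j)\,\frac{\widehat x(\xi^\gamma)}{L'(0,\xi_0^\gamma)}
\]
takes integer values on \(\Lambda_m\), since each such value is the trace of an algebraic integer. These forms span the dual of \(\mathbb R\Lambda_m\), because the \(\widehat x(\xi)\) are coordinates on that space. Their norms are at most \(e(m)\,m^{O(1)}\), by the classical bound \(|L(1,\xi_0)|\geq m^{-O(1)}\). We select \(s\) independent ones.
\end{proof}

\subsection{An algorithm for the central value modulo a prime}

From now on, \(n\) is the bit size of the equation of \(E\). We have \(\log N=O(n)\).

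\begin{lemma}\label{lem:approx}
Assume GRH. Each \(L'(0,\chi^\gamma)\) may be approximated with relative error \(1/k\) in quantum time polynomial in \(n\), \(p\) and \(k\). Moreover, \(\bigl|\log|L'(0,\chi^\gamma)|\bigr|\) is bounded by a polynomial in \(n\) and \(p\).
\end{lemma}

\begin{proof}
We treat \(\chi\); its conjugates are handled in the same way. The functional equation gives
\[
L'(0,\chi)=W\,\frac{\sqrt{|d_K|\Nm\fg}}{2\pi}\,L(1,\overline\chi),
\]
where \(\pi\) denotes the usual constant in this formula. Here \(W\) is the normalised Gauss sum of the primitive character \(a\mapsto\chi((a))\) of \((\Oc_K/\fg)^\times\), and \(|W|=1\).

The value of \(\chi\) at a prime is obtained from the Artin symbol in \(F/K\). Its value at any ideal is then obtained by factoring. Fact~\ref{fact:Euler}, with \(X\) polynomial in \(n\), \(p\) and \(k\), gives \(L(1,\overline\chi)\) to the required accuracy. It also gives the stated bound.

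By the Chinese remainder theorem, \(W\) is a product of normalised Gauss sums modulo the prime powers dividing \(\fg\). The order of \(\kappa\) divides \(4\) or \(6\). So a prime not dividing \(6\) occurs in \(\fg\) with exponent one, and the primes dividing \(6\) occur with bounded exponents. We approximate the factors of the first kind by Fact~\ref{fact:Gauss}, and those of the second kind by direct summation. There are \(O(n)\) factors in all.
\end{proof}

\begin{algorithm}
\KwIn{A curve \(E/\Q\) with CM by \(\Oc_K\), and a generator \(\Omega\) of its period lattice}
\KwIn{A prime \(\fp\) above an admissible prime \(p\)}
\KwIn{A procedure for \(\Dec(m,B)\), where \(m=p-1\)}
\KwOut{The residue of \(L(E,1)/\Omega\) modulo \(\fp\)}
Compute \(\pi\), \(P\), \(F\subset\C\) and \(G\). Choose \(\fq\) and compute \(\chi\)\;\label{l:field}
Compute a set \(\Sigma\), the modules \(M_\Sigma\) and \(M\), and the ideal \(\fJ\) of \eqref{eq:J}\;\label{l:modules}
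Choose \(y\in M\setminus\fq M\) and compute the fractional ideal \(\fb\) with \(M=\fb y\)\;\label{l:y}
Compute a generator \(\alpha\) of \(\fJ\fb\)\;\label{l:pip}
For each \(\gamma\), compute \(x_\gamma\approx L'(0,\chi^\gamma)/(\gamma(\alpha)\reg_\gamma(y))\) with relative error at most \(1/(10mB)\)\;\label{l:approx}
Solve \(\Dec(m,B)\) for the vector \((\log|x_\gamma|)_\gamma\), and let \(u'\) be the output\;\label{l:decode}
Let \(\zeta\) be the \(m\)-th root of unity closest to \(x_{\mathrm{id}}/u'\)\;\label{l:root}
\KwRet{\((\alpha\zeta u'\bmod\fq)\cdot\delta(y)\)}
\caption{Computing the central value modulo a small prime}\label{algo:modp}
\end{algorithm}

\begin{theorem}\label{thm:modp}
Assume GRH. Algorithm~\ref{algo:modp} is correct. It makes one call to \(\Dec(m,B)\), and otherwise runs in quantum time polynomial in \(n\), \(p\) and \(B\).
\end{theorem}

\begin{proof}
We begin with correctness. Write \(\varepsilon=ay\) with \(a\in\Q(\zeta_m)\). By Theorem~\ref{thm:index}, we have \(aR=\fJ\fb\). So this ideal is principal, and \(a=\alpha u\) for some \(u\in R^\times\). Applying \(\reg_\gamma\) gives
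\[
\gamma(u)=\frac{L'(0,\chi^\gamma)}{\gamma(\alpha)\reg_\gamma(y)} .
\]
The vector in Line~\ref{l:decode} is therefore within \(1/B\) of \(\Log u\), and \(u/u'\) is an \(m\)-th root of unity. The error in \(x_{\mathrm{id}}/u'\) is less than half the distance between two such roots. Hence Line~\ref{l:root} yields \(u=\zeta u'\).

Since \(y\notin\fq M\), the ideal \(\fb\) is prime to \(\fq\). As \(\fJ\) is integral, \(a\) is integral at \(\fq\). The output is thus \((a\bmod\fq)\,\delta(y)=\delta(\varepsilon)\), which is the desired residue by Proposition~\ref{prop:congruence}.

We turn to the cost. In Line~\ref{l:field}, \(\pi\) is the unique generator of \(\fp\) with trace \(p+1-|E(\F_p)|\). The \(p\)-division polynomial of \(E\) has size polynomial in \(n\) and \(p\). Evaluating the Weierstrass function at \(\Omega/\pi\) identifies the root that corresponds to \(P\), and polynomial factorisation then gives \(F\) with its embedding in \(\C\). The field \(F\) has degree \(2m\). By the conductor--discriminant formula, \(\log|\Delta_F|=O(m(n+\log m))\).

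In Line~\ref{l:modules}, we apply Fact~\ref{fact:Bach} to \(F\) with \(\mathfrak m=6m\fg\Oc_F\), and we let \(\Sigma\) be the set of primes of \(K\) below the resulting primes. These are unramified in \(F\) with residue degree one, so they split completely. Facts~\ref{fact:BS} and \ref{fact:Ge} give a basis of \(U_\Sigma\) and the action of \(G\) on it. The modules \(M_\Sigma\), \(M\) and \(\coker\val\) follow by linear algebra over \(\Z\). To find the order ideal of \(\coker\val\), we factor its cardinality and compute its length at each prime. The groups \(D_v\) come from the decomposition in \(F\) of the primes \(v\mid\ff\).

In Line~\ref{l:y}, some member of a \(\Z\)-basis of \(M\) lies outside \(\fq M\), and \(\fb\) is found by linear algebra. Line~\ref{l:pip} is Fact~\ref{fact:BS}.

In Line~\ref{l:approx}, the numerators are handled by Lemma~\ref{lem:approx}. The logarithms of the \(\gamma(\alpha)\) and the numbers \(\reg_\gamma(y)\) may be computed to polynomially many digits. It remains to see that no \(\reg_\gamma(y)\) is too small. Each is at most \(2^{(np)^{O(1)}}\) in absolute value, because \(y\) has polynomial size. Their product satisfies
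\[
\prod_\gamma|\reg_\gamma(y)|=\frac{\prod_\gamma|L'(0,\chi^\gamma)|}{\Nm(\fJ\fb)}\geq2^{-(np)^{O(1)}} .
\]
Hence each is at least \(2^{-(np)^{O(1)}}\) in absolute value, and polynomial precision is enough. The numbers \(x_\gamma\) may be very large or very small, so we store their logarithms.

Finally, \(\delta\) is a homomorphism on \(F^\times\), so \(\delta(y)\) is evaluated one factor at a time. The same holds for the residue of \(\alpha\zeta u'\), once each factor is written as a power of \(p\) times a unit at \(\fq\).
\end{proof}

\subsection{The central value and the order of the Tate--Shafarevich group}

The last part of our main theorem uses the following hypothesis.

\medskip
\noindent\textbf{Hypothesis (H).} \emph{There is a constant \(c\) such that, for each imaginary quadratic field \(K\) of class number one and all large \(x\), at least \(x^{1/c}\) primes \(p\leq x\) split in \(K\) and satisfy \(e(p-1)\leq x^c\).}
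\medskip

When \(q=(p-1)/2\) is prime, \(e(p-1)\) divides the class number of \(\Q(\zeta_q)^+\). Hypothesis (H) is thus of the same nature as the assumption on plus class numbers in \cite{CDW}, but it is only required for a sparse set of conductors. It is not known to follow from GRH.

\begin{theorem}\label{thm:main}
Assume GRH. Given an elliptic curve \(E/\Q\) with complex multiplication, by a Weierstrass equation of \(n\) bits, the integer \(A(E)\) may be computed exactly by a quantum algorithm in each of the following ways:
\begin{enumerate}
\item in time polynomial in \(n\), given a classical string of polynomial length which depends only on \(n\);
\item in time \(\exp(O(\sqrt{n\log n}))\), with no further input;
\item in time polynomial in \(n\), with no further input, if Hypothesis (H) holds.
\end{enumerate}
When \(L(E,1)\neq0\), the same bounds hold for computing the order of \(\Sha(E/\Q)\).
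\end{theorem}

\begin{proof}
By \cite{BF} and the isogeny invariance of the Birch and Swinnerton-Dyer formula, either \(A(E)=0\) or \eqref{eq:BSD} holds. So \(A(E)\) is a nonnegative integer. The torsion subgroup and the Tamagawa numbers are computable in quantum polynomial time, so the last assertion follows from the others.

If the endomorphism ring of \(E\) is not maximal, we replace \(E\) by a curve with CM by \(\Oc_K\) which is isogenous to it over \(\Q\), through an isogeny of degree \(2\) or \(3\). This preserves \(L(E,1)\). It multiplies \(\Omega_E\) by a rational number of bounded height, which we determine numerically.

The standard series gives \(L(E,1)=O(\sqrt N)\), and we have \(\Omega_E\geq2^{-O(n)}\). Hence \(A(E)\leq2^{O(n)}\).

Write the least positive real period as \(c_0\Omega\) with \(c_0\in\Oc_K\). The ideal \((c_0)\) is stable under complex conjugation and is divisible by no rational integer greater than one. It therefore divides \(\sqrt{d_K}\). Since \(\Omega_E\) equals \(c_0\Omega\) or \(2c_0\Omega\), the ratio \(\Omega_E/\Omega\) is a known element of \(\Oc_K\) which is prime to every admissible \(p\). Thus Algorithm~\ref{algo:modp} gives \(A(E)\) modulo \(p\).

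There are only nine fields \(K\), and the primes dividing \(N\) have product \(2^{O(n)}\). By the prime number theorem in arithmetic progressions, there is an absolute constant \(c_1\) such that the product of the admissible primes \(p\leq c_1n\) exceeds our bound for \(A(E)\). The Chinese remainder theorem recovers \(A(E)\) from its residues at these primes.

For (1), the string is the concatenation of the strings of Proposition~\ref{prop:decoding}(1) for all \(m\leq c_1n\). We apply Theorem~\ref{thm:modp} with \(B=9m\).

For (2), we use Proposition~\ref{prop:decoding}(2) instead. Then \(B=\exp(O(\sqrt{n\log n}))\), and the total time is polynomial in \(n\) and \(B\).

For (3), take \(x=(c_2n)^c\) with \(c_2\) a large constant. Hypothesis (H) gives at least \(c_2n\) split primes \(p\leq x\) with \(e(p-1)\leq x^c\). We find them by computing \(e(p-1)\) for all \(p\leq x\). At most \(O(n)+O(\log x)\) of them are not admissible, so the product of the others exceeds our bound for \(A(E)\) when \(c_2\) is large. For these primes, Proposition~\ref{prop:decoding}(3) solves \(\Dec(p-1,B)\) with \(B\) polynomial in \(n\), and Theorem~\ref{thm:modp} concludes the proof.
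\end{proof}

\begin{remark}
For the curve \(y^2=x^3-d^2x\) with \(d\) squarefree, we have \(n=O(\log d)\). By \cite{Tunnell}, Theorem~\ref{thm:main} then gives the absolute value of the corresponding coefficient of Tunnell's form of weight \(3/2\), with quantum circuits of size polynomial in \(\log d\). The central value does not determine the sign of that coefficient, and our method does not compute it.
\end{remark}

\end{document}
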